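\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\SSYT}{\mathsf{SSYT}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Crystals on decreasing factorizations of arbitrary permutations]{Crystals on decreasing factorizations of arbitrary permutations in the $0$-Hecke monoid}
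\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $\star$-insertion and the $\star$-crystal of Morse, Pan, Poh and Schilling from fully-commutative elements to all elements of the $0$-Hecke monoid. On reduced words the extensions become Edelman--Greene insertion and the Morse--Schilling crystal. This gives a bijective proof of the Fomin--Greene Schur expansion of every stable Grothendieck polynomial. We also show that local crystals, whose operators change only two adjacent factors, exist for all permutations in $\Sym_n$ if and only if $n\leqslant 4$. Under a mild normalization, a local crystal exists exactly for the fully-commutative permutations.
\end{abstract}

\maketitle

\section{Introduction}

Stable Grothendieck polynomials~\cite{FK94} are symmetric limits of the polynomials that Lascoux and Sch\"utzenberger~\cite{LS82} attached to Schubert varieties in $K$-theory. For $w\in\Sym_n$, let $\HH^m(w)$ be the set of factorizations $\h=h^m\cdots h^1$ of $w$ into $m$ decreasing words in the $0$-Hecke monoid. Then
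\begin{equation}\label{eq.G}
 \mathfrak{G}_w(x_1,\dots,x_m;\beta)=\sum_{\h\in\HH^m(w)}\beta^{|\h|-\ell(w)}x_1^{|h^1|}\cdots x_m^{|h^m|},
\end{equation}
where $|\cdot|$ counts letters. Using noncommutative Schur functions, Fomin and Greene~\cite{FG98} proved that
\begin{equation}\label{eq.FG}
 \mathfrak{G}_w=\sum_\mu\beta^{|\mu|-\ell(w)}g_w^\mu\,s_\mu,
\end{equation}
where $g_w^\mu$ counts the semistandard tableaux of shape $\mu'$ whose column reading word represents $w$.

For $\beta=0$, the expansion~\eqref{eq.FG} is explained by Edelman--Greene insertion~\cite{EG87} and by the crystal of Morse and Schilling~\cite{MS16}. For fully-commutative $w$, it is explained by the $\star$-insertion and the $\star$-crystal of Morse, Pan, Poh and Schilling~\cite{MPPS20}. Both crystals have the following two properties.
\begin{enumerate}
\item[(L)] The crystal is \emph{local}: the operator $f_i$ changes only $h^i$ and $h^{i+1}$.
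\item[(D)] The action of $f_i$ is determined by $h^1,\dots,h^{i+1}$.
\end{enumerate}
By~\cite[Section 5]{MPPS20}, properties (L) and (D) can be achieved together for $n=3$, but not for $n=4$.

For general $w$, Monical, Pechenik and Scrimshaw~\cite{MPS21} obtain a crystal by pulling back their crystal on set-valued tableaux along Hecke insertion~\cite{BKSTY08}. This crystal does not extend the $\star$-crystal (see Remark~\ref{rem.hecke}). Hecke insertion and its row analogue~\cite{HSY22} expand $\mathfrak{G}_w$ into Grassmannian Grothendieck polynomials, and do not produce the tableaux in~\eqref{eq.FG}. The same is true of the square root crystal on $\HH^m(w)$ of Marberg, Tong and Yu~\cite{MTY25}, whose operators do not preserve the number of letters.

In this paper, we remove the hypothesis of full commutativity from the insertion and the crystal of~\cite{MPPS20}. We define the \emph{cyclic insertion} and show that it is a bijection proving~\eqref{eq.FG} for every $w$ (see Theorem~\ref{thm.bijection}). It equals the $\star$-insertion on fully-commutative factorizations and Edelman--Greene insertion on reduced ones. It yields a Stembridge crystal on every $\HH^m(w)$ that satisfies (D) and restricts to both the $\star$-crystal and the Morse--Schilling crystal (see Theorem~\ref{thm.crystal}).

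This crystal is not local, so we then ask whether (L) can be achieved by giving up (D). The answer is that local crystals exist for all $w\in\Sym_n$ and all $m$ if and only if $n\leqslant4$ (see Theorem~\ref{thm.four} and Corollary~\ref{cor.threshold}). In fact, in any crystal on $\HH^m(34\cdots m21)$ some operator acts at distance at least $m/4$ (see Theorem~\ref{thm.range}). Finally, if a local crystal is required to split two-letter factors in the obvious way, then it exists for all $m$ if and only if $w$ is fully-commutative (see Theorem~\ref{thm.fc}).

Section~\ref{sec.insertion} introduces the cyclic insertion, and Section~\ref{sec.crystal} studies the resulting crystal. Section~\ref{sec.four} constructs local crystals for $n=4$. Section~\ref{sec.nonlocal} contains the obstructions to locality.

\section{The cyclic insertion}\label{sec.insertion}

In this section, we fix notation (Section~\ref{ss.notation}), describe the insertion of a factor into one row (Section~\ref{ss.row}), and iterate it to obtain a bijection (Section~\ref{ss.bijection}).

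\subsection{Decreasing factorizations and tableaux}\label{ss.notation}

The \defn{$0$-Hecke monoid} consists of words in $[n-1]=\{1,\dots,n-1\}$ modulo the congruence $\equiv$ generated by $pp\equiv p$, by $pqp\equiv qpq$, and by $pq\equiv qp$ for $|p-q|>1$. Its elements are identified with permutations as follows. Start from $12\cdots n$, read the word from left to right, and let the letter $s$ sort the entries in positions $s,s+1$ into decreasing order. The result is the \defn{product} of the word. Two values that have been inverted stay inverted. In particular, a word with consecutive letters $x\,(x+1)\,x$ has a product that is not \defn{fully-commutative}, that is, not $321$-avoiding.

A word \defn{contains} another word if the latter is a subword, not necessarily consecutive, and \defn{avoids} it otherwise. A word contains a reduced word of $v$ if and only if its product is at least $v$ in Bruhat order~\cite[Lemma 3.4]{KM04}.

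A \defn{decreasing factorization} of $w$ is an expression $\h=h^m\cdots h^1$ with product $w$, where each $h^i$ is a possibly empty strictly decreasing word. Its \defn{weight} is $\wt(\h)=(|h^1|,\dots,|h^m|)$. Let $\HH^m(n)$ be the union of the sets $\HH^m(w)$ over $w\in\Sym_n$.

Insertion reads $\h$ from right to left, so we adopt the following conventions. We regard the factors as sets and write
\[
 \h=[h^1|h^2|\cdots|h^m].
\]
From now on, \emph{a set used as a word is written in increasing order}. Thus the reverse word of $\h\in\HH^m(w)$ is $\rev(\h)=h^1h^2\cdots h^m$, and it has product $w^{-1}$.

For sets $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$, write $A\preceq B$ if $|A|\geqslant|B|$ and $a_j\leqslant b_j$ for all $j\leqslant|B|$. A \defn{row-strict tableau} is a sequence $P=(R_1\preceq R_2\preceq\cdots)$ of subsets of $[n-1]$, almost all empty. Equivalently, its transpose $P^t$ is semistandard. We draw it in French notation and set $\row(P)=\cdots R_2R_1$.

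In \defn{dual RSK insertion}, a letter $x$ inserted into a row replaces the smallest entry $\geqslant x$, which is passed to the next row. If there is no such entry, $x$ is appended. A set is inserted by inserting its elements in increasing order. We use the following classical Pieri property.

\begin{theorem}[{\cite{Knuth70}, \cite[Appendix A]{Fulton97}}]\label{thm.classical}
Fix a partition $\mu$. Dual RSK insertion of $A$ into $P$ is a bijection from pairs $(P,A)$, with $P$ row-strict of shape $\mu$ and $A\subseteq[n-1]$, to row-strict tableaux whose shape is obtained from $\mu$ by adding a horizontal strip.
\end{theorem}

\subsection{Inserting a factor into a row}\label{ss.row}

Let $R'=\{r'_1<r'_2<\cdots\}$ and $R=\{r_1<r_2<\cdots\}$ satisfy $R'\preceq R$. Their set of \defn{fixed letters} is
\[
 F=\{r_j\mid r_j=r'_j\}.
\]
A \defn{block} is a maximal interval $[y,z]$ of consecutive integers in $F$. Let $\rho=\rho_{R,R'}$ be the permutation of $[n-1]$ that acts on each block by
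\[
 y\mapsto y+1\mapsto\cdots\mapsto z\mapsto y
\]
and fixes all other letters.

\begin{definition}\label{def.row}
Suppose that dual RSK insertion of a set $A$ into a row $R$ changes the row to $R'$ and passes on the set $K$. The \defn{cyclic insertion} of $A$ into $R$ changes the row to the same $R'$ and passes on $\rho_{R,R'}(K)$.
\end{definition}

\begin{example}
For $R=\{2,3,4,7\}$ and $A=\{2,4,5,8\}$, we have $R'=\{2,3,4,5,8\}$ and $K=\{2,4,7\}$. The only block is $[2,4]$, so the cyclic insertion passes on $\{2,3,7\}$.
\end{example}

\begin{lemma}\label{lem.subsets}
Let $R'\preceq R$. Dual RSK insertion of $A$ changes $R$ to $R'$ if and only if $A=(R'\setminus F)\sqcup S$ for some $S\subseteq F$. In this case it passes on $(R\setminus F)\sqcup S$. Consequently, cyclic insertion of $A$ into $R$ gives the same row and the same output as dual RSK insertion of $\rho(A)$ into $R$.
\end{lemma}

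\begin{proof}
The letters of $A$ land in strictly increasing positions. Hence if the new row is $R'$, then $A=\{r'_j\mid j\in J\}$ for a set $J$ that includes all changed and all appended positions. Conversely, take any such $J$. By induction, just before $r'_j$ is inserted the row is
\begin{equation}\label{eq.current}
 C=\{r'_1<\dots<r'_{j-1}<r_j<r_{j+1}<\cdots\}.
\end{equation}
So $r'_j$ replaces $r_j$, or is appended if $j>|R|$. This proves the first two claims. The last one follows by replacing $S$ with $\rho(S)$.
\end{proof}

\begin{lemma}\label{lem.hecke}
If cyclic insertion of $A$ changes $R$ to $R'$ and passes on $A'$, then $RA\equiv A'R'$.
\end{lemma}

\begin{proof}
The defining relations give the following identities for any set $C$.
\begin{enumerate}
\item[(a)] If $x\notin C$ and $r$ is the smallest element of $C$ above $x$, then $Cx\equiv rC'$, where $C'$ is $C$ with $r$ replaced by $x$.
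\item[(b)] If $x,x+1\in C$, then $Cx\equiv(x+1)C$.
\item[(c)] If $x\in C$ and $x+1\notin C$, then $Cx\equiv C$. If $x\in C$ and $x-1\notin C$, then $xC\equiv C$.
\end{enumerate}
We move the letters of $A$ across the row in increasing order. A letter outside $F$ is either appended or handled by (a).

The letters of $A$ in a block $[y,z]$ are handled together. Let the block occupy positions $p,\dots,q$, and let $C$ be the current row~\eqref{eq.current}. If $y-1\in C$, then $y-1=r'_{p-1}\leqslant r_{p-1}<y$. If $z+1\in C$, then $z<r'_{q+1}\leqslant r_{q+1}=z+1$. Both contradict the maximality of the block, so
\begin{equation}\label{eq.ends}
 y-1\notin C\qquad\text{and}\qquad z+1\notin C.
\end{equation}
Put $T=A\cap[y,z-1]$ and $T^+=\{x+1\mid x\in T\}$. By (b), we have $CT\equiv T^+C$, which is what we need if $z\notin A$. If $z\in A$, then (b) and (c) give
\[
 C\,T\,z\equiv T^+C\,z\equiv T^+C\equiv C\,T\equiv y\,C\,T\equiv y\,T^+C.
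\]
In both cases the increasing word of $\rho(A\cap[y,z])$ appears on the left. The letters produced in successive steps come from successive positions of $R$, so together they form the increasing word $A'$.
\end{proof}

\subsection{The bijection}\label{ss.bijection}

\begin{definition}
Let $P=(R_1,R_2,\dots)$ be row-strict and let $A_1=A\subseteq[n-1]$. For $k=1,2,\dots$, cyclically insert $A_k$ into $R_k$, obtaining the row $R'_k$ and the output $A_{k+1}$. Set $(P\leftarrow A)=(R'_1,R'_2,\dots)$.
\end{definition}

\begin{proposition}\label{prop.pieri}
Theorem~\ref{thm.classical} remains true for the map $(P,A)\mapsto(P\leftarrow A)$. Moreover, $\row(P\leftarrow A)\equiv\row(P)\,A$.
\end{proposition}

\begin{proof}
The last claim is Lemma~\ref{lem.hecke} applied to each row in turn.

Let $P$ have shape $\mu$ and write $\rho_k=\rho_{R_k,R'_k}$. By Lemma~\ref{lem.subsets}, dual RSK insertion of $\rho_k(A_k)$ into the two-row tableau $(R_k,R_{k+1})$ gives a tableau whose first two rows are $R'_k$ and $R'_{k+1}$. By Theorem~\ref{thm.classical}, we get $R'_k\preceq R'_{k+1}$ and $|R'_{k+1}|\leqslant\mu_k\leqslant|R'_k|$. Hence $P\leftarrow A$ is row-strict and the new cells form a horizontal strip.

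Conversely, let $(R'_1,R'_2,\dots)$ be row-strict with $|R'_{k+1}|\leqslant\mu_k\leqslant|R'_k|$ for all $k$. We recover $R_k$ and $A_k\subseteq R'_k$ by descending induction on $k$. Both are empty for large $k$. Suppose that $A_{k+1}\subseteq R'_{k+1}$ is known. Then $R'_k\preceq A_{k+1}$ and $|A_{k+1}|\leqslant\mu_k$. By the one-row case of Theorem~\ref{thm.classical}, there is a unique pair $(R_k,B_k)$ with $|R_k|=\mu_k$ such that dual RSK insertion of $B_k$ changes $R_k$ to $R'_k$ and passes on $A_{k+1}$. By Lemma~\ref{lem.subsets}, the unique pair with the same property for cyclic insertion is $(R_k,A_k)$, where $A_k=\rho_k^{-1}(B_k)\subseteq R'_k$.

It remains to show that $R_k\preceq R_{k+1}$. Dual RSK insertion of $A_{k+1}$ changes $R_{k+1}$ to $R'_{k+1}$ and passes on some set $K$. Then $(R'_k,R'_{k+1},K)$ is row-strict, and its shape is $(\mu_k,\mu_{k+1})$ plus a horizontal strip. By Theorem~\ref{thm.classical}, it arises by dual RSK insertion of a set into a row-strict tableau $(T_1,T_2)$ of shape $(\mu_k,\mu_{k+1})$. Uniqueness in the one-row case shows first that $T_2=R_{k+1}$ and that this row received $A_{k+1}$, and then that $T_1=R_k$.
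\end{proof}

\begin{definition}
For $\h\in\HH^m(n)$, let $P_0$ be empty and $P_i=(P_{i-1}\leftarrow h^i)$. Let $Q$ have the entry $i$ in each cell added at step $i$. The \defn{cyclic insertion} of $\h$ is $\circledast(\h)=(P_m,Q)$.
\end{definition}

\begin{example}
Let $\h=[123|13|23]$, which is neither reduced nor fully-commutative. Then
\ytableausetup{centertableaux,boxsize=1.3em}
\[
 P_1=\begin{ytableau}1&2&3\end{ytableau}\,,\qquad
 P_2=\begin{ytableau}1&2\\1&2&3\end{ytableau}\,,\qquad
 P_3=\begin{ytableau}2\\1&2&3\\1&2&3\end{ytableau}\,,\qquad
 Q=\begin{ytableau}3\\2&2&3\\1&1&1\end{ytableau}\,.
\]
Both $\rev(\h)$ and $\row(P_3)$ have product $3421$.
\end{example}

\begin{theorem}\label{thm.bijection}
For every $w\in\Sym_n$, the cyclic insertion is a bijection from $\HH^m(w)$ to the set of pairs $(P,Q)$ of equal shape such that $P$ is row-strict, $\row(P)$ has product $w^{-1}$, and $Q$ is semistandard with entries in $[m]$. It satisfies $\wt(Q)=\wt(\h)$. In particular, it proves~\eqref{eq.FG}.
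\end{theorem}

\begin{proof}
A semistandard tableau with entries in $[m]$ is a chain of $m$ horizontal strips. Hence the bijection follows from $m$ applications of Proposition~\ref{prop.pieri}, which also give $\row(P)\equiv\rev(\h)$. The column reading word of $P^t$ is the reverse of $\row(P)$, so~\eqref{eq.G} becomes~\eqref{eq.FG}.
\end{proof}

\section{The cyclic crystal}\label{sec.crystal}

In this section, we compare the cyclic insertion with its two predecessors (Section~\ref{ss.compare}) and deduce the properties of the associated crystal (Section~\ref{ss.operators}).

\subsection{Comparison with the $\star$-insertion and Edelman--Greene insertion}\label{ss.compare}

Both earlier algorithms insert $\rev(\h)$ one letter at a time. They follow dual RSK when the inserted letter $x$ is absent from the current row $C$. When $x\in C$, both leave the row unchanged. Edelman--Greene insertion~\cite{EG87} then passes on $x+1$. The $\star$-insertion~\cite[Definition 3.8]{MPPS20} passes on the smallest $y$ with $[y,x]\subseteq C$. The permutation $\rho$ was obtained by combining these two rules.

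\begin{proposition}\label{prop.compare}
The cyclic insertion agrees with the $\star$-insertion on fully-commutative factorizations, and with Edelman--Greene insertion on reduced factorizations.
\end{proposition}

\begin{proof}
The insertion of one factor can be computed row by row. So it suffices to show that a row receiving a set $A$ in increasing order passes on the same letters as in Definition~\ref{def.row}, again in increasing order. The rules agree on letters outside $F$.

Let $x\in A$ lie in a block $[y,z]$, and let $C$ be the current row. By the proof of Lemma~\ref{lem.hecke}, the word $Cx$ occurs consecutively in a word that is equivalent to $\rev(\h)$ and has the same length.

If $x<z$, commutations bring the letters $x\,(x+1)\,x$ together. Thus in the fully-commutative case $A\cap[y,z]=\{z\}$, and by~\eqref{eq.ends} the $\star$-insertion passes on $y=\rho(z)$. If $x=z$, then $Cx\equiv C$. Thus in the reduced case $z\notin A$, and Edelman--Greene insertion passes on $x+1=\rho(x)$. In both cases the outputs increase.
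\end{proof}

\subsection{Crystal operators}\label{ss.operators}

By a \defn{crystal} on a set of factorizations we always mean a Stembridge crystal of type $A_{m-1}$ with weight function $\wt$. Equivalently, each component is isomorphic to the crystal $\SSYT^m(\lambda)$ of semistandard tableaux for some $\lambda$; see~\cite{BS17}.

\begin{definition}
If $\circledast(\h)=(P,Q)$, set $f_i(\h)=\circledast^{-1}(P,f_iQ)$ and $e_i(\h)=\circledast^{-1}(P,e_iQ)$, with value $0$ when the operator annihilates $Q$. We call this the \defn{cyclic crystal}.
\end{definition}

We use two known results. The $\star$-crystal operators fix the $\star$-insertion tableau and act on the recording tableau by the usual operators~\cite[Proposition 4.18, Theorem 4.22]{MPPS20}. The same holds for the Morse--Schilling operators and Edelman--Greene insertion~\cite[Theorem 4.11 and its proof]{MS16}.

\begin{theorem}\label{thm.crystal}
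For every permutation $w$, the cyclic crystal is a crystal on $\HH^m(w)$ with the following properties.
\begin{enumerate}
\item The operator $f_i$ changes only the factors $h^1,\dots,h^{i+1}$, depends only on them, and preserves their product.
\item If $[h^1|\cdots|h^{i+1}]$ is fully-commutative, then $f_i$ acts on it as the $\star$-crystal operator. If it is reduced, then $f_i$ acts on it as the Morse--Schilling operator.
\item The lowest weight elements are the factorizations with $h^m\preceq h^{m-1}\preceq\cdots\preceq h^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm.bijection}.

(1) Reverse insertion recovers $h^m,\dots,h^{i+2}$ and $P_{i+1}$ from $P$ and the entries of $Q$ above $i+1$. These data are fixed by $f_i$. The other factors are the preimage of $P_{i+1}$ and the remaining part of $Q$, and their product is that of $\row(P_{i+1})$.

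(2) By (1) we may assume $m=i+1$. Now combine Proposition~\ref{prop.compare} with the two results quoted above.

(3) If $A\preceq R$, then Lemma~\ref{lem.subsets} with $R'=A$ and $S=F$ shows that cyclic insertion of $A$ changes $R$ to $A$ and passes on $R$. By induction, for row-strict $P=(R_1,\dots,R_m)$ the factorization $[R_m|\cdots|R_1]$ has insertion tableau $P$. Its weight is the reverse of the shape of $P$, so it is the lowest weight element of the component indexed by $P$.
\end{proof}

\begin{example}
The cyclic crystal is not local, since $f_3[23|23|12|\emptyset]=[23|13|2|1]$.
\end{example}

\begin{remark}\label{rem.hecke}
In the $\star$-crystal, $f_1[13|1]=[1|13]$. The Hecke insertion tableau of the first factorization has three cells and that of the second has two. Hence the crystal pulled back along Hecke insertion in~\cite{MPS21} differs from the $\star$-crystal already for $w=s_1s_3$.
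\end{remark}

\section{Local crystals for $n=4$}\label{sec.four}

In this section, we prove the following result.

\begin{theorem}\label{thm.four}
For every $w\in\Sym_4$ and every $m$, there is a local crystal on $\HH^m(w)$.
\end{theorem}

We start from the dual RSK crystal, which is local but does not preserve products, and permute the letters inside each factor. The parity rule for $n=3$ in~\cite[Section 5.1]{MPPS20} can be read as such a relabeling, governed by the earlier factors. Ours is governed by the later factors as well.

\subsection{Relabeling the dual RSK crystal}

In this section, we identify $\z\in\HH^m(4)$ with the word $\rev(\z)$, and \emph{product} refers to this word. A letter of $z^t$ is said to occur at \defn{time} $t$. We write $\z^{<t}$, $\z^{>t}$, and so on, for the subwords formed by the indicated factors.

Define $\bar f_i(\z)$ by replacing $[z^i|z^{i+1}]$ with the unique pair of sets that has sizes $(|z^i|-1,|z^{i+1}|+1)$ and the same dual RSK insertion tableau, and set $\bar f_i(\z)=0$ if there is none. This is the standard crystal on binary matrices~\cite{vL06}.

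Let $\pi(u)$ be the largest number of disjoint subwords $23$ in a word $u$. The \defn{profile} of $u$ records $\pi(u)$, the multiplicity of each letter, whether $u$ contains $12$, and whether $u$ contains $123$. Having the same dual RSK tableau is a congruence on words, and it is compatible with restriction to an interval of letters. The first row of the tableau has the length of a longest strictly increasing subword. For a word in $2$ and $3$, the second column has length $\pi$. Hence $\bar f_i$ preserves the profile of every range of consecutive factors that includes times $i$ and $i+1$.

\begin{lemma}\label{lem.transport}
Let $Y\subseteq\HH^m(4)$ be defined by conditions on the profile. For $\z\in Y$, let $g_t$ be a permutation of $\{1,2,3\}$ depending only on the profiles of $\z^{<t}$, $z^t$ and $\z^{>t}$, and put
\[
 \Phi(\z)=[g_1(z^1)|\cdots|g_m(z^m)].
\]
Suppose that $\Phi$ is a bijection from $Y$ onto a union $X$ of sets $\HH^m(w)$, and that the profile of $\z$ determines the product of $\Phi(\z)$. Then $\Phi\bar f_i\Phi^{-1}$ defines a local crystal on each $\HH^m(w)\subseteq X$.
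\end{lemma}

\begin{proof}
The set $Y$ is a union of components and $\Phi$ preserves weights, so we obtain a crystal on $X$. It preserves products because $\bar f_i$ preserves profiles. For $t\notin\{i,i+1\}$, the operator $\bar f_i$ changes neither $z^t$ nor $g_t$.
\end{proof}

We say that a word \defn{contains $\gamma$} if it contains $2132$ or $2312$, the reduced words of $3412$. The product of such a word is $3412$, $4312$, $3421$ or $4321$, according to whether the word contains neither $123$ nor $321$, only $321$, only $123$, or both. We partition $\HH^m(4)$ in two ways:
\[
\begin{array}{c|l|l}
 j& X_j & Y_j\\ \hline
 1&\h\text{ avoids }123&\z\text{ avoids }123\\
 2&\h\text{ contains }123\text{ but not }\gamma&\z\text{ contains }123\text{ and }\pi(\z)=1\\
 3&\h\text{ contains }123\text{ and }\gamma&\z\text{ contains }123\text{ and }\pi(\z)\geqslant2
\end{array}
\]
Each $X_j$ is defined by Bruhat conditions, so it is a union of sets $\HH^m(w)$. To prove Theorem~\ref{thm.four}, it suffices to find maps $\Phi\colon Y_j\to X_j$ as in Lemma~\ref{lem.transport}. We write $\h=\Phi(\z)$ and use the permutations
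\[
 \tau\colon1\leftrightarrow2,\qquad\sigma\colon2\leftrightarrow3,\qquad\kappa\colon1\mapsto3,\ 2\mapsto1,\ 3\mapsto2.
\]

\subsection{The sets $X_1$ and $X_2$}

\begin{lemma}\label{lem.X1}
On $Y_1$, let $g_t=\tau$ if $\z^{<t}$ contains $12$, let $g_t=\sigma$ if $\z^{>t}$ contains $23$, and let $g_t=\id$ otherwise. Then Lemma~\ref{lem.transport} applies with $X=X_1$.
\end{lemma}

\begin{proof}
Let $p$ be minimal such that $\z^{\leqslant p}$ contains $12$, or $p=\infty$ if there is no such time. Let $q$ be maximal such that $\z^{\geqslant q}$ contains $23$, or $q=0$ if there is no such time. Since $\z$ avoids $123$, it has no $3$ at times $\geqslant p$ and no $1$ at times $\leqslant q$. In particular, $q<p$. The map $\Phi$ applies $\sigma$ before time $q$ and $\tau$ after time $p$. It preserves $p$, $q$ and the avoidance of $123$, so it is an involution of $Y_1=X_1$. We now determine the product of $\h$.

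\smallskip\noindent\textbf{Case 1:} $\z$ avoids $12$ and $23$. Then $\h=\z$ is equivalent to the decreasing word formed by its distinct letters.

\smallskip\noindent\textbf{Case 2:} $\z$ contains exactly one of $12$ and $23$. Suppose it contains $12$. All letters $3$ of $\h$ commute to the front. The rest of $\h$ is equivalent to $121$ if it has a $2$ before time $p$ or a $1$ after time $p$, and to $12$ otherwise. The first alternative holds exactly when $\z$ has at least two letters $2$. The case of $23$ is symmetric.

\smallskip\noindent\textbf{Case 3:} $\z$ contains $12$ and $23$. Then $\h$ contains $\gamma$, using the letters $2$ at times $q$ and $p$. A $2$ strictly between these times has a $3$ before it and a $1$ after it, by the choice of $q$ and $p$. Thus $\h$ contains $321$ if and only if it has a $3$ before time $q$, a $1$ after time $p$, or a $2$ strictly between. This holds exactly when $\z$ has at least three letters $2$.
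\end{proof}

\begin{example}
In this crystal, $f_1[23|\emptyset|23|12]=[3|2|23|12]$, whereas $f_1[23|\emptyset|\emptyset|\emptyset]=[2|3|\emptyset|\emptyset]$. So (D) fails, as it must by~\cite[Section 5.2]{MPPS20}.
\end{example}

\begin{lemma}\label{lem.X2}
On $Y_2$, let $g_t=\id$ if $\z^{<t}$ avoids $12$, let $g_t=\kappa$ if $\z^{<t}$ contains $123$, and let $g_t=\tau$ otherwise. Then Lemma~\ref{lem.transport} applies with $X=X_2$.
\end{lemma}

\begin{proof}
Apply this rule to all $\z$ containing $123$. Call the first $1$, the first $2$ after it, and the first $3$ after that the \emph{leading} letters. They occur at the same times in $\z$ and $\h$, and these times determine every $g_t$. So $\Phi$ permutes the factorizations containing $123$.

Move each other letter of $\h$ to the left across the leading letters, using
\begin{gather*}
 1\cdot1\equiv1,\qquad1\cdot3\equiv3\cdot1,\qquad12\cdot1\equiv2\cdot12,\qquad12\cdot2\equiv12,\\
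 123\cdot1\equiv2\cdot123,\qquad123\cdot2\equiv3\cdot123,\qquad123\cdot3\equiv123.
\end{gather*}
We obtain $\h\equiv u\cdot123$, where $u$ is the word of nonleading letters $2$ and $3$ of $\z$.

If $u$ contains $23$, then $\h$ contains $\gamma$ and $\pi(\z)\geqslant2$. Otherwise $u=3\cdots32\cdots2$. Then $\h$ is equivalent to a subword of $32123$, so it does not contain $\gamma$, and its product is determined by the multiplicities of the letters of $\z$. Moreover, no $3$ lies between the leading $2$ and the leading $3$. Hence either every subword $23$ of $\z$ uses the leading $2$, or every one uses the leading $3$. Thus $\pi(\z)=1$.
\end{proof}

\subsection{The set $X_3$}

\begin{lemma}\label{lem.X3}
On $Y_3$, define $g_t$ by the first applicable line of
\[
 g_t=\begin{cases}
 \sigma&\text{if }\pi(\z^{>t})\geqslant2,\\
 \id&\text{if $\z^{<t}$ avoids }12,\\
 \kappa&\text{if $\z^{<t}$ contains $123$ and $\z^{>t}$ has no }3,\\
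 \tau&\text{if $\z^{>t}$ avoids }23,\\
 \tau&\text{if $\z^{<t}$ avoids $123$ and $\z^{\geqslant t}$ has exactly one }3,\\
 \id&\text{otherwise.}
 \end{cases}
\]
Then Lemma~\ref{lem.transport} applies with $X=X_3$.
\end{lemma}

\begin{proof}
We show that $\Phi$ is a bijection $Y_3\to X_3$, and that $\h$ contains $321$ if and only if $\z$ has at least three letters $2$. To each $\z\in Y_3$ and each $\h\in X_3$ we attach the following times.
\[
\begin{array}{c|l|l}
 &\text{for }\z\in Y_3&\text{for }\h\in X_3\\ \hline
 d&\text{last }3&\text{last }2\\
 c&\text{last $3$ at a time}<d&\text{last $3$ at a time}<d\\
 b&\text{last $2$ at a time}\leqslant d&\text{last $1$ at a time}\leqslant d\\
 a&\text{last $2$ at a time}\leqslant\min(b-1,c)&\text{last $2$ at a time}\leqslant\min(b-1,c)\\
 e&\text{first $2$ preceded by a }1&\text{first $2$ preceded by a }1
\end{array}
\]
They exist by the definitions of $Y_3$ and $X_3$. We have $\pi(\z^{>t})\geqslant2$ exactly when $t<a$. Likewise, $\z^{>t}$ contains $23$ exactly when $t<b$, and it has a $3$ exactly when $t<d$. Thus $g_t=\sigma$ precisely for $t<a$.

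For $\h\in X_3$, the choice of $a$ implies that
\begin{equation}\label{eq.two}
 \text{every $2$ of $\h$ at a time in $(a,c]$ occurs at a time $\geqslant b$.}
\end{equation}
It follows that
\begin{equation}\label{eq.321}
 \h\text{ contains }321\iff\h^{<a}\text{ has a $3$, or }\h^{>c}\text{ contains }21.
\end{equation}
Indeed, the right side gives a $321$ with the help of the letters at times $a$ and $b$, or at time $c$. Conversely, take a $321$ starting at a time $\geqslant a$. If its $2$ occurs after time $c$, we are done. Otherwise its $1$ occurs after time $b$ by~\eqref{eq.two}, hence after time $d$, and we use the $2$ at time $d$.

The letters $3$ of $\h^{<a}$ correspond to the letters $2$ of $\z^{<a}$. By~\eqref{eq.321}, the claim about $321$ therefore reduces to
\begin{equation}\label{eq.goal}
 \h^{>c}\text{ contains }21\iff\z^{>a}\text{ has at least two letters }2.
\end{equation}
We split both $Y_3$ and $X_3$ into three parts. In each part, $\Phi$ will preserve $a$ and $c$.

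\smallskip\noindent\textbf{Case 1:} $e\leqslant a$, that is, there is a $1$ at a time $\leqslant a$. Here $\z^{\leqslant c}$ contains $123$, and the rule gives
\[
 g_t=\id\ \text{ on }[a,b),\qquad g_t=\tau\ \text{ on }[b,d),\qquad g_t=\kappa\ \text{ on }[d,m].
\]
So $2$ is sent to $2$ on $[a,b)$ and to $1$ on $[b,m]$, while $3$ is sent to $3$ on $[c,d)$ and to $2$ on $[d,m]$. This turns the conditions defining $a,b,c,d$ for $\z$ into exactly those for $\h$. The letters $1$ at times $\leqslant a$ are unchanged. Hence $\Phi$ is a bijection between the parts of $Y_3$ and $X_3$ with $e\leqslant a$ and given $a,b,c,d$.

Apart from the one at time $b$, the letters $2$ of $\z^{>a}$ lie in $(c,b)$ or after $d$. They correspond to the letters $2$ of $\h$ in $(c,b)$ and the letters $1$ of $\h$ after $d$. One of these exists if and only if $\h^{>c}$ contains $21$. This proves~\eqref{eq.goal}.

\smallskip\noindent\textbf{Case 2:} $a<e\leqslant c$. For $\z$ this forces $b=e$. The elements $\z$ with given $a<e\leqslant c<d$ are described by the following conditions:
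\begin{enumerate}
\item[(i)] the first $1$ occurs in $(a,e]$, and there are letters $2$ at times $a$ and $e$ and none in between;
\item[(ii)] there is a $3$ at time $c$ and none in $(c,d)$;
\item[(iii)] there is no $2$ in $(e,d]$, and the last $3$ occurs at time $d$.
\end{enumerate}
By~\eqref{eq.two}, the elements $\h$ with the same $a,e,c,d$ are described by (i), (ii) and
\begin{enumerate}
\item[(iii$'$)] there is no $1$ in $(e,d]$, and the last $2$ occurs at time $d$.
\end{enumerate}
The rule gives $g_t=\id$ on $[a,e]$, $g_t=\tau$ on $(e,d)$, and $g_t=\kappa$ on $[d,m]$. This preserves (i) and (ii) and turns (iii) into (iii$'$), so it is a bijection. Both sides of~\eqref{eq.goal} say that $\h$ has a $1$ after time $d$.

\smallskip\noindent\textbf{Case 3:} $e>c$. Since our words contain $123$, they have a $3$ after time $c$. Let $d'$ be the time of the first one. For $\z$ we have $d'=d$, and for $\h$ we have $d'\geqslant d$. In both cases $e\leqslant d'$. The elements $\z$ with given $a\leqslant c<e\leqslant d'$ are described by the following conditions:
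\begin{enumerate}
\item[(i)] there is a $2$ at time $a$ and none in $(a,c]$, and the first $2$ preceded by a $1$ occurs at time $e$;
\item[(ii)] there are letters $3$ at times $c$ and $d'$ and none in between;
\item[(iii)] there is no $3$ after time $d'$.
\end{enumerate}
Note that (i) excludes a $1$ at times $\leqslant a$. The elements $\h$ with the same $a,c,e,d'$ are described by (i), (ii) and
\begin{enumerate}
\item[(iii$'$)] there is no $2$ after time $d'$.
\end{enumerate}
These conditions are necessary by~\eqref{eq.two}. They are sufficient because they place the last $2$ of $\h$ in $[e,d']$, so that the table returns the given $c$ and $a$.

The rule gives $g_t=\id$ on $[a,e]$, $g_t=\tau$ on $(e,d']$, and $g_t=\kappa$ on $(d',m]$. This preserves (i) and (ii) and turns (iii) into (iii$'$), so it is a bijection. Apart from the one at time $e$, the letters $2$ of $\z^{>a}$ correspond to the letters $2$ of $\h$ in $(c,e)$ and the letters $1$ of $\h$ after $e$. A $2$ before time $e$ precedes the first $1$. Hence one of these letters exists if and only if $\h^{>c}$ contains $21$. This proves~\eqref{eq.goal}.
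\end{proof}

Lemmas~\ref{lem.X1}, \ref{lem.X2} and~\ref{lem.X3} together prove Theorem~\ref{thm.four}.

\section{Obstructions to locality}\label{sec.nonlocal}

In this section, we show that Theorem~\ref{thm.four} is sharp (Section~\ref{ss.range}) and characterize full commutativity in terms of local crystals (Section~\ref{ss.fc}). As in~\cite[Section 5.2]{MPPS20}, the obstructions come from components whose shape is a rectangle with two columns. Since we do not assume (D), the edges of a single component are no longer forced, and we count components instead.

\subsection{The range of a crystal}\label{ss.range}

The \defn{range} of a crystal on $\HH^m(w)$ is the least $r\geqslant1$ such that each $f_i$ changes only factors $h^j$ with $i-r<j\leqslant i+r$. The local crystals are those of range $1$. The range is always less than $m$, so the following bound is optimal up to a constant factor.

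\begin{theorem}\label{thm.range}
Let $m\geqslant3$ and $w=34\cdots m21\in\Sym_m$. Every crystal on $\HH^m(w)$ has range at least $m/4$.
\end{theorem}

\begin{proof}
Put $k=m-1$. For $\h\in\HH^m(w)$, the word $\rev(\h)$ has product $m\,k\,1\,2\cdots(k-1)$. Call the values $k$ and $m$ \emph{large}. No two other values are ever inverted. So after a letter $s$ is applied, position $s$ holds a large value, and the rest of the current factor does not touch it. This has two consequences. Every factor has at most two letters. Also, since $m$ travels from position $m$ to position $1$, the letters $k,k-1,\dots,1$ occur in this order in distinct factors.

\smallskip\noindent\textbf{Step 1.} Write $D_j=\{j,j+1\}$. We claim that the factorizations of $w$ into $k$ factors of size two are
\[
 E_l=[D_{k-1}|\cdots|D_{k-l}|D_{k-l}|\cdots|D_1],\qquad1\leqslant l\leqslant k-1,
\]
in which only $D_{k-l}$ is repeated. Indeed, the $t$-th factor must move $m$ by means of the letter $m-t$. While $k$ is immediately to the left of $m$, there are two options. Either $k$ moves first, and the factor is $D_{k-t}$, or $m$ overtakes $k$, and the factor is $D_{m-t}$. The second option must be taken for some $t=l+1$ with $2\leqslant t\leqslant k$. Afterwards $k$ has to move in every remaining factor to reach position $2$. This gives $E_l$, and each $E_l$ has the right product.

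\smallskip\noindent\textbf{Step 2.} Fix a crystal of range $r$. We may assume $2r\leqslant k$. No factor has three letters, so each $[E_l|\emptyset]$ is a highest weight element. Hence there are exactly $k-1$ components of shape $(2^k)$, and their lowest weight elements are the $[\emptyset|E_l]$ in some order.

Such a component has one element $b_{p,q}$ for each $1\leqslant p\leqslant q\leqslant m$. Its weight is obtained from $(2,\dots,2)$ by subtracting $1$ in position $p$ and $1$ in position $q$, and $f_q(b_{1,q+1})=b_{1,q}$. The first and last factors of $b_{1,m}$ are singletons, and only $k-1$ factors lie between them. As $k,k-1,\dots,1$ occur in distinct factors, the first factor is $\{k\}$ or the last factor is $\{1\}$.

\smallskip\noindent\textbf{Step 3.} Suppose that $b_{1,m}$ has first factor $\{k\}$, and let $b_{1,1}=[\emptyset|E_l]$. We claim that $l\leqslant2r-1$. By the definition of the range, the element
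\[
 b=b_{1,r+1}=f_{r+1}\cdots f_{m-1}(b_{1,m})
\]
also has first factor $\{k\}$. It agrees with $b_{1,1}=f_1\cdots f_r(b)$ after the first $2r$ factors.

If $l\geqslant2r$, these later factors use only letters $\leqslant m-2r$. So the first $2r$ factors of $b$ must bring both large values to positions $\leqslant m-2r+1$. This lowers the sum of their positions by at least $4r-2$. But these factors have exactly $4r-2$ letters, each letter lowers the sum by at most one, and the initial letter $k$ does not lower it. This contradiction proves the claim.

Thus the first alternative of Step~2 holds for at most $2r-1$ components. Reversing the order of the factors and replacing each letter $s$ by $m-s$ is an involution of $\HH^m(w)$. After exchanging $f_i$ with $e_{m-i}$, it carries our crystal to another crystal of range $r$ and interchanges the two alternatives. So the second alternative also holds for at most $2r-1$ components. Therefore $k-1\leqslant4r-2$, that is, $m\leqslant4r$.
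\end{proof}

\begin{corollary}\label{cor.threshold}
Let $m\geqslant5$. There is a local crystal on $\HH^m(w)$ for every $w\in\Sym_n$ if and only if $n\leqslant4$.
\end{corollary}

\begin{proof}
For $n\leqslant4$, apply Theorem~\ref{thm.four}. For $n\geqslant5$, take $w=34521\in\Sym_5\subseteq\Sym_n$. A local crystal on $\HH^m(w)$ restricts to one on $\HH^5(w)$, viewed as the factorizations whose later factors are empty. This contradicts Theorem~\ref{thm.range}.
\end{proof}

\subsection{A characterization of full commutativity}\label{ss.fc}

Call a local crystal \defn{ordered} if $f_i$ sends $[h^i|h^{i+1}]=[\{p,q\}|\emptyset]$ to $[\{p\}|\{q\}]$ whenever $p<q$. In other words, a two-letter factor followed by an empty one is split without changing the word.

\begin{theorem}\label{thm.fc}
The following are equivalent for a permutation $w$.
\begin{enumerate}
\item The permutation $w$ is fully-commutative.
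\item For every $m$, there is an ordered local crystal on $\HH^m(w)$.
\item For every $m$, there is a local crystal on $\HH^m(w)$ in which $f_i$ preserves the product of the two factors $h^i$ and $h^{i+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, the $\star$-crystal satisfies (2) and (3) by~\cite[Section 2]{MPPS20}.

Suppose that $w$ is not fully-commutative. Then $w^{-1}$ has a reduced word $u\,y\,v$ with $y=a\,(a+1)\,a$. Put $D=\{a,a+1\}$ and take a local crystal on $\HH^{\ell(w)}(w)$. Consider the factorizations that consist of the letters of $u$ as singletons, then three factors with four letters in total, then the letters of $v$ as singletons. By locality, their middle triples form a crystal $\mathcal{B}$ of type $A_2$.

\smallskip\noindent\textbf{Step 1.} We claim that the word $x$ of any triple in $\mathcal{B}$ contains $a\,(a+1)\,a$ or $(a+1)\,a\,(a+1)$. Exactly one letter of $u\,x\,v$ acts trivially when the product is computed. It is not in $u$, and deleting it leaves a reduced word for $w^{-1}$. If it is in $x$, the other three letters of $x$ form a reduced word for $y$. If it is in $v$, then $x$ is reduced, and as permutations $x=yt$ for a reflection $t$. Since $\ell(x)=4>\ell(y)$, we get $y<x$ in Bruhat order. The claim follows in both cases.

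\smallskip\noindent\textbf{Step 2.} Assume (2) or (3). We find a highest weight element $b=[\{p,q\}|\{r,s\}|\emptyset]$ of $\mathcal{B}$, with $p<q$, $r<s$, $p\leqslant a$ and $s\geqslant a+1$, both of whose factors are split as in an ordered crystal.

Under (3), take $b=[D|D|\emptyset]$. Then $e_1(b)=0$, since a word with product $y$ uses only the letters of $D$. The way $D$ is split is forced by its product.

Under (2), let $N$ be the number of elements of $\mathcal{B}$ of weight $(3,1,0)$. By Step~1, each has the form $[D\cup\{c\}|\{a\}|\emptyset]$. It has the same product as $[D|\{a,c\}|\emptyset]$ if $c>a+1$, and as $[\{c,a+1\}|D|\emptyset]$ if $c<a$. Together with $[D|D|\emptyset]$, this gives $N+1$ elements of the required form. Since $e_1$ is injective where it is nonzero, one of them is a highest weight element.

\smallskip\noindent\textbf{Step 3.} The component of $b$ has shape $(2,2)$. So $b'=f_1f_2(b)$ is nonzero and $f_2(b')=f_1f_2^2(b)$. By locality, the third factor of $b'$ is that of $f_2(b)$, namely $\{s\}$. The first factor of $b'$ is that of $f_1f_2^2(b)$, namely $\{p\}$. Since $p\leqslant a<s$ and the middle factor is increasing, no $a+1$ precedes an $a$ in the word of $b'$. This contradicts Step~1.
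\end{proof}

\begin{remark}
We have not determined which individual permutations admit a local crystal with no further condition. They include all fully-commutative permutations and all of $\Sym_4$, and they exclude $34\cdots n21$ for $n\geqslant5$. We also do not know whether the constant $1/4$ in Theorem~\ref{thm.range} can be increased.
\end{remark}

\end{document}
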